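\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\St}{\mathrm{S}}
\newcommand{\Wk}{\mathrm{W}}
\renewcommand{\d}{\partial}

\title{Hairer--Quastel universality for KPZ with Poisson noise --\\ a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

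\begin{document}
\maketitle

\begin{abstract}
Kong, Wang and Xu showed that weakly asymmetric growth models with a polynomial smoothing operator, a $\cC^{2+}$ nonlinearity and Poisson shot noise rescale to the KPZ equation. We give a short proof that uses neither regularity structures nor Malliavin calculus. The model is compared with the Cole--Hopf solution on time intervals whose length is a small power of $\eps$, and the errors are summed by the maximum principle for KPZ. All stochastic bounds may then lose a factor $\eps^{-o(1)}$, and they follow from Taylor's formula and one lemma on fields with finite range of dependence.

We also show by counterexamples that the original statement needs two restrictions on its parameters. Both concern the times $t\lesssim\eps^2$, and both are void if the growth exponent of the nonlinearity and the order of the operator are at most six. We prove the statement for all remaining parameters.
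\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the large-scale limit of the weakly asymmetric growth model
\begin{equation}\label{e:micro}
\d_t\widetilde h=\lL\widetilde h+\sqrt\eps\,F(\d_x\widetilde h)+\widetilde\xi
\end{equation}
on a circle of length $\eps^{-1}$. The operator $\lL$ is elliptic of arbitrary even order, $F$ is an even function that need not be a polynomial, and $\widetilde\xi$ is a Poisson shot noise. Kong, Wang and Xu \cite{KWX} identified the limit as the solution of the KPZ equation. Our purpose is to prove this by elementary means.

\subsection{Motivation}

Let $\xi$ be space-time white noise on $\RR\times\TT$, where $\TT=\RR/\ZZ$. By the solution of the KPZ$(a)$ equation
\begin{equation}\label{e:KPZ}
\d_th=\d_x^2h+a(\d_xh)^2+\xi
\end{equation}
we mean the Cole--Hopf solution $h=a^{-1}\log Z$ of \cite{BG}. Here $Z$ solves the It\^o equation $\d_tZ=\d_x^2Z+aZ\xi$, and is continuous and strictly positive \cite{Walsh,Mueller}. For $a=0$ the equation is linear. The other members of the KPZ$(a)$ family differ from $h$ by a multiple of $t$.

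Hairer and Quastel \cite{HQ} derived \eqref{e:KPZ} from \eqref{e:micro} for $\lL=\d_x^2$, polynomial $F$ and Gaussian noise. Non-Gaussian noise was treated by Hairer and Shen \cite{HS}. Non-polynomial $F$ with Gaussian noise was treated by Hairer and Xu \cite{HX}, and under weaker smoothness assumptions by Kong and Zhao \cite{KZ}. All these works use regularity structures. For Markovian versions of the model with a known invariant measure there are proofs by energy solutions \cite{GP,Yang1}. Cole--Hopf arguments have been applied to Ginzburg--Landau models \cite{Yang2} and to the intermediate disorder scaling \cite{AC}.

To our knowledge, \cite{KWX} contains the only proof for \eqref{e:micro} with a general $F$ and a non-Gaussian noise. It rests on the discretised regularity structures of \cite{EH} and on the convergence theorem of \cite{HS}. To these it adds bounds on ten stochastic objects, obtained by repeated use of a spectral gap inequality, with a long case analysis for the objects of third order. The proof below needs none of these ingredients.

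\subsection{Main result}

We keep the setting of \cite{KWX}, in which $\lL=-\qQ(i\d_x)$.

\begin{assumption}\label{as:Q}
The polynomial $\qQ$ is even, has degree $2n$, is positive on $\RR\setminus\{0\}$, and satisfies $\qQ(0)=0$ and $\qQ''(0)=2$.
\end{assumption}

\begin{assumption}\label{as:F}
The function $F\in\cC^2(\RR)$ is even, and for some $M>0$ and $\beta\in(0,1)$,
\[
\max_{j\le2}|F^{(j)}(x)|\lesssim(1+|x|)^M,\qquad |F''(x+y)-F''(x)|\lesssim|y|^\beta(1+|x|+|y|)^M .
\]
\end{assumption}

For $z=(t,x)$, put $|z|=\sqrt{|t|}+|x|$ and $z/\eps=(t/\eps^2,x/\eps)$. H\"older spaces on space-time refer to this parabolic distance. Let $\theta:\RR^2\to\RR$ be smooth and even in $x$, with $\int\theta=1$ and $|\theta(z)|\lesssim(1+|z|)^{-4-\alpha_0}$ for some $\alpha_0>0$. Let $\Pi_\eps$ be a Poisson point process of intensity $\eps^{-3}$ on $\RR\times\TT$, and set
\[
\zeta=\eps^{3/2}(\Pi_\eps-\eps^{-3}dz),\qquad\theta_\eps=\eps^{-3}\theta(\cdot/\eps),\qquad\xi_\eps=\theta_\eps*\zeta .
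\]
The noise in \eqref{e:micro} is defined by $\xi_\eps(z)=\eps^{-3/2}\widetilde\xi(z/\eps)$. Then $h_\eps(z)=\sqrt\eps\,\widetilde h(z/\eps)-C_\eps t$ solves
\begin{equation}\label{e:macro}
\d_th_\eps=\lL_\eps h_\eps+\eps^{-1}F(\sqrt\eps\,\d_xh_\eps)+\xi_\eps-C_\eps,\qquad\lL_\eps=-\eps^{-2}\qQ(i\eps\d_x).
\end{equation}
Solutions are mild solutions, continuous in time with values in $\cC^1(\TT)$. They are unique up to their blow-up time. The coupling constant is
\begin{equation}\label{e:a}
a=\tfrac12\EE F''(\psi),\qquad\psi=\big(\d_xG*\theta*(\Pi-dz)\big)(0),
\end{equation}
where $G$ is the Green's function of $\d_t-\lL$ on $\RR^2$ and $\Pi$ is a Poisson point process of intensity one on $\RR^2$.

The hypothesis of \cite{KWX} on the initial data is that $h^0_\eps\to h^0$ in the sense of \cite[Eq.~(3.6)]{HX}. It consists of the two conditions
\begin{gather}
\|h^0_\eps-h^0\|_{\cC^\eta}+\eps^{1-\eta}\|\d_xh^0_\eps\|_\infty\to0,\label{e:data1}\\
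\eps^{\gamma-\eta}\sup_{0<|x-y|\le\eps}\frac{|\d_xh^0_\eps(x)-\d_xh^0_\eps(y)|}{|x-y|^{\gamma-1}}\to0.\label{e:data2}
\end{gather}
We write $S_t=e^{t\lL_\eps}$ and $\bar S_t=e^{t\d_x^2}$.

\begin{thm}\label{thm:main}
Let Assumptions~\ref{as:Q} and~\ref{as:F} hold, let $\eta\in(\frac14,\frac12)$ satisfy
\begin{equation}\label{e:range}
(M-1)(1-2\eta)\le1,
\end{equation}
and assume \eqref{e:data1}. Let $h_\eps$ solve \eqref{e:macro} from $h_\eps^0$, and let $h$ solve KPZ$(a)$ from $h^0$, with $a$ given by \eqref{e:a}. There are constants $C_\eps$ and couplings of $\Pi_\eps$ with $\xi$ such that $h_\eps$ exists on $[0,1]$ with probability tending to one, and the following limits hold in probability.
\begin{enumerate}
\item[(i)] $h_\eps-S_th^0_\eps\to h-\bar S_th^0$ in $\cC^\eta([0,1]\times\TT)$. Moreover, the norms of $h_\eps-h$ in $L^\infty([0,1],\cC^\eta(\TT))$ and in $\cC^\eta([\eps^2,1]\times\TT)$ tend to zero.
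\item[(ii)] If also \eqref{e:data2} holds for some $\gamma\in(1,2)$ with $\gamma\ge n\eta$, then $h_\eps\to h$ in $\cC^\eta([0,1]\times\TT)$. In particular, $h_\eps$ converges in law in this space.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\bar h_\eps$ be the solution of KPZ$(a)$ with spatially mollified white noise, started from $h^0_\eps$. It converges to $h$ in $\cC^\eta$ by Lemma~\ref{lem:CH}, and $\bar S_th^0_\eps\to\bar S_th^0$ in $\cC^\eta$ by \eqref{e:data1}. Theorem~\ref{thm:comparison} shows that $h_\eps-\bar h_\eps-(S_t-\bar S_t)h_\eps^0\to0$ in $\cC^\eta$, which gives the first claim. The others follow from the bounds on the deterministic function $(S_t-\bar S_t)h^0_\eps$ in Lemma~\ref{lem:linear}.
\end{proof}

\begin{rmk}\label{rmk:range}
In \cite{KWX}, convergence in law in $\cC^\eta([0,1]\times\TT)$ is stated for $\gamma\in(\frac32,\frac53)$ and $\eta\in(\frac12-\frac1{M+4},\frac12)$, without the conditions \eqref{e:range} and $\gamma\ge n\eta$. In that range $\eta>\frac14$ always holds, \eqref{e:range} is automatic for $M\le6$, and $\gamma\ge n\eta$ is automatic for $2n\le6$. Whenever one of the two conditions fails, Proposition~\ref{prop:counter} gives a counterexample. So Theorem~\ref{thm:main} proves the statement of \cite{KWX} for every $(\qQ,M,\eta,\gamma)$ for which it is true.

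Our constants satisfy $\eps C_\eps\to\EE F(\psi)$ (Lemma~\ref{lem:a}). They tend to $+\infty$, as written in \cite{KWX}, when this expectation is positive.
\end{rmk}

The proof is based on the fact that, after two explicit terms are subtracted from $h_\eps$, the equation only just fails to be solvable by Young integration. As the noise is regular below the scale $\eps$, this failure costs a factor $|\log\eps|$. On a time interval of length $\tau^2$, where $\tau$ is a small power of $\eps$, any factor $\eps^{-o(1)}$ is harmless. We show that on such an interval \eqref{e:macro} and the mollified KPZ equation stay within $\eps^{c}$ of each other, with $c$ independent of $\tau$. The model \eqref{e:macro} has no maximum principle in general, but KPZ does. So the $\tau^{-2}$ local errors simply add up.

In particular, we never need a solution theory that is uniform in $\eps$. The products of highest order have to be examined only at scales between $\eps$ and $\eps^{9/10}$, where rough bounds show that they amount to a constant. For the stochastic estimates, we switch off the noise beyond a distance $r$. This changes the linearised slope by a slowly varying field of size $r^{-1/2}$. Taylor's formula expresses the resulting change of each object through simpler objects, and independence does the rest.

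Several ingredients are borrowed. The expansion around the linear solution is that of \cite{Hairer,HX,KWX}. The product estimate is Young's, in the Haar form of \cite{GIP}, and \eqref{e:small} is a crude version of the controlled path expansion of \cite{Gubinelli}. Summing local errors along a contractive flow is the classical way to analyse a numerical scheme. The maximum principle is used to iterate a short-time theory for KPZ in \cite{SS}, there to prove global existence. Our Taylor expansion across scales is modelled on the second-order Boltzmann--Gibbs principle of \cite{GJ}. Bounding an object through its response to a change of the noise is the idea behind the spectral gap method of \cite{LOTT,HSt}, which \cite{KWX} follows. The coupling is the dyadic construction of Koml\'os, Major and Tusn\'ady \cite{KMT}.

\subsection*{Notations}

A prime denotes $\d_x$, except on $F$. For $k=(k_0,k_1)$ we put $\d^k=\d_t^{k_0}\d_x^{k_1}$ and $|k|=2k_0+k_1$. Functions on $\RR\times\TT$ are identified with periodic functions on $\RR^2$. For a random field $g$ we put $g^\circ=g-\EE g$. The letter $c$ denotes a small positive number that depends only on $\qQ,\beta,\alpha_0,\eta$ and may decrease from line to line. Throughout, $\eps$ is small. Since $\eta>\frac14$, we may assume $M\ge3$ without violating \eqref{e:range}.

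For a random or deterministic quantity $U$, we write
\[
U\preceq\vartheta\quad\text{or}\quad U=\oO(\vartheta)\qquad\text{if}\qquad\|U\|_{L^p(\Omega)}\lesssim_{p,\kappa}\eps^{-\kappa}\vartheta\quad\text{for all }p<\infty,\ \kappa>0,
\]
uniformly in the points and scales involved. This is the stochastic domination used in random matrix theory \cite{EKY}.

By \eqref{e:data1}, we can fix a power of two $\delta=\delta_\eps$ with
\begin{equation}\label{e:delta}
\delta/\eps\to\infty,\qquad\delta\le\eps|\log\eps|,\qquad\delta^{1-\eta}\|\d_xh_\eps^0\|_\infty\le1 .
\end{equation}
A \emph{scale} is a power of two in $[\delta,1]$, and $\lambda,\mu,\nu,r,s$ denote scales. The number of scales is $\preceq1$, so sums over scales cost nothing in bounds of type $\preceq$. A \emph{box} of size $\lambda$ is a set $[i\lambda^2,(i+1)\lambda^2)\times[j\lambda,(j+1)\lambda)$ with $i,j\in\ZZ$. For $\lambda>\delta$, the function $\av g_\lambda$ is obtained by averaging $g$ over each box of size $\lambda$. At the smallest scale we set $\av g_\delta=g$.

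\subsection*{Structure of the article}

Section~\ref{sec:pde} contains the PDE argument. It takes as input the stochastic bounds of Theorem~\ref{thm:input}. Section~\ref{sec:poisson} collects what we use about the Poisson process, and Section~\ref{sec:prelim} gives three rules for estimating random fields. In Section~\ref{sec:stoch} we apply these rules to prove Theorem~\ref{thm:input}.

\section{Comparison with the Cole--Hopf solution}\label{sec:pde}

\subsection{Integration kernel}

Let $P$ be the Green's function of $\d_t-\lL_\eps$ on $\RR^2$, and let $\bar P$ be the heat kernel. Fix a smooth $\chi$, even in $x$, equal to $1$ for $|z|\le\frac12$ and to $0$ for $|z|\ge1$. Put $P_{\le r}=P\chi(\cdot/r)$, and define
\[
P_\delta=P_{\le\delta},\qquad P_\mu=P_{\le\mu}-P_{\le\mu/2}\quad(\delta<\mu<1).
\]
Let $P_1$ be the periodisation of $P-P_{\le1/2}$, acting by convolution on $\RR\times\TT$. On periodic functions we then have $P=\sum_\mu P_\mu$. We decompose $\bar P$ in the same way. It is the special case $\qQ(k)=k^2$, so every bound on $P$ applies to it.

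\begin{prop}\label{prop:kernel}
Let $\sigma=\sigma(t)=\max\{t^{1/2},\eps(t/\eps^2)^{1/(2n)}\}$.
\begin{enumerate}
\item[(i)] For $t>0$ and all $i,j,N$, we have $|\d_t^i\d_x^jP(t,x)|\lesssim t^{-i}\sigma^{-1-j}(1+|x|/\sigma)^{-N}$. For $t\ge\eps^2$, the difference $P-\bar P$ satisfies this bound with an extra factor $\eps^2/t$.
\item[(ii)] For $\mu>\delta$, the kernel $P_\mu$ is smooth, and
\[
|\d^kP_\mu|\lesssim\mu^{-1-|k|},\qquad|\d^k(P_\mu-\bar P_\mu)|\lesssim(\eps/\mu)^2\mu^{-1-|k|}.
\]
For $\mu=1$ and $k\ne0$, both bounds hold with an extra factor $e^{-ct}$.
\item[(iii)] We have $\|P_\delta\|_{L^1}\lesssim\delta^2$, $\|P'_\delta\|_{L^1}\lesssim\delta$ and
\[
\|P_\delta(\cdot+z)-P_\delta\|_{L^1}\lesssim\delta|z|,\qquad\|P'_\delta(\cdot+z)-P'_\delta\|_{L^1}\lesssim(\delta|z|)^{1/2}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
The Fourier transform of $x\mapsto\sigma P(t,\sigma x)$ is $e^{-q}$, where $q(k)=t\eps^{-2}\qQ(\eps k/\sigma)$. This polynomial has bounded coefficients, and $q(k)\gtrsim k^2\wedge k^{2n}$ because $\qQ(k)\gtrsim k^2+k^{2n}$. Replacing $P$ by $t^i\d_t^iP$ multiplies the transform by $(-q)^i$, and $q^ie^{-q}$ stays bounded in Schwartz space. For $t\ge\eps^2$, the coefficients of $q(k)-k^2$ are $\lesssim\eps^2/t$. This proves (i).

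Since $\sigma+|x|\ge|z|$, and $\sigma\le\eps$ for $t\le\eps^2$, part (i) gives
\begin{equation}\label{e:Pz}
|\d_x^jP(z)|\lesssim|z|^{-1-j},\qquad|\d_x^j(P-\bar P)(z)|\lesssim\eps^2|z|^{-3-j}.
\end{equation}
It also shows that $\d_x^jP\to0$ as $t\downarrow0$, locally uniformly in $x\ne0$. Now $\d_tP=\lL_\eps P$, and $\lL_\eps-\d_x^2$ is a combination of the operators $\eps^{2j-2}\d_x^{2j}$ with $j\ge2$. Hence $P$ is smooth away from the origin, and for $|z|\ge\eps$ the bounds \eqref{e:Pz} extend to all derivatives $\d^k$, with $j$ replaced by $|k|$. This gives (ii) for $\mu<1$. For $\mu=1$ we use in addition the decay in $x$ when $t\le1$, and Fourier series when $t\ge1$.

Finally, (i) gives $\|\d^kP_\delta(t,\cdot)\|_{L^1}\lesssim t^{-|k|/2}\mathbf 1_{t\le\delta^2}$ for $t>0$, and (iii) follows by integration in $t$. For the increments, bound the two terms separately when $t\le2|z|^2$, and use the mean value theorem otherwise.
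\end{proof}

\subsection{The two models}

Let $\rho$ be a smooth even probability density supported in $[-1,1]$, and let $\bar\xi_\eps$ be the convolution in space of $\xi$ with $\rho_\eps=\eps^{-1}\rho(\cdot/\eps)$. Our reference model is
\begin{equation}\label{e:ref}
\d_t\bar h_\eps=\bar h_\eps''+a(\bar h_\eps')^2+\bar\xi_\eps-\bar C_\eps,\qquad\bar C_\eps=\tfrac a2\|\rho_\eps\|_{L^2}^2,\qquad\bar h_\eps(0,\cdot)=h^0_\eps .
\end{equation}
It is solved globally by the Cole--Hopf transform. Its convergence is classical \cite{BG,Walsh}, and we recall the argument.

\begin{lem}\label{lem:CH}
We have $\bar h_\eps\to h$ in probability in $\cC^\eta([0,2]\times\TT)$.
\end{lem}

\begin{proof}
Let $a\ne0$. By It\^o's formula, $Z_\eps=e^{a\bar h_\eps}$ satisfies $Z_\eps=\bar S_te^{ah^0_\eps}+a\bar P*(\mathbf 1_{t>0}Z_\eps\bar\xi_\eps)$. The first term converges in $\cC^\eta$. By the Burkholder and Gronwall inequalities, $Z_\eps(z)$ is bounded in every $L^p$, and the increments of the second term are $\lesssim|z-z'|^{1/2}$ in every $L^p$, uniformly in $\eps$. It\^o's isometry and Gronwall's inequality give $Z_\eps(z)\to Z(z)$ in $L^2$. By Kolmogorov's criterion, $Z_\eps\to Z$ in probability in $\cC^\eta$. Since $Z>0$, we can take logarithms. For $a=0$, the same argument applies to $\bar h_\eps$ itself.
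\end{proof}

Every object defined below has a barred version, obtained by replacing $(\lL_\eps,F,\xi_\eps)$ with $(\d_x^2,\,x\mapsto ax^2,\,\bar\xi_\eps)$. Define the stationary fields
\[
\Psi=P'*\xi_\eps,\qquad A_j=\frac{\eps^{j/2-1}}{j!}F^{(j)}(\sqrt\eps\,\Psi)\quad(j=0,1,2),\qquad V=P'*A_0 .
\]
Then $\eps^{-1}F(\sqrt\eps(\Psi+v))=A_0+A_1v+A_2v^2+R(v)$, where
\begin{equation}\label{e:R}
|R(v)|\lesssim(1+\sqrt\eps|\Psi|)^M\eps^{\beta/2}|v|^{2+\beta}+\eps^{M/2-1}|v|^M .
\end{equation}
This follows from Taylor's formula if $\sqrt\eps|v|\le1$, and from the growth bounds on $F,F',F''$ otherwise. In the reference model, $\bar A_2=a$ and $\bar R=0$.

The explicit part of the solution is
\[
H(z)=\int\big(P(z-y)-P(-y)\big)(\xi_\eps+A_0^\circ)(y)\,dy .
\]
It satisfies $(\d_t-\lL_\eps)H=\xi_\eps+A_0^\circ$ and $H'=\Psi+V$. Fix a scale $\ell$ within a factor two of $\eps^{9/10}$, and put
\begin{gather*}
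f_0=(A_1V+A_2V^2)^\circ,\qquad f_1=A_1+2A_2V,\qquad f_2=A_2,\\
\Gamma_i=f_1\cdot(P'_{\le\ell}*f_i)\quad(i=0,1),\qquad b=\EE\Gamma_0 .
\end{gather*}
The equation for the remainder is
\begin{equation}\label{e:w}
(\d_t-\lL_\eps)w=f,\qquad f=f_0+f_1u+f_2u^2+R(V+u)-b,\qquad u=w'.
\end{equation}
Indeed, $w$ solves \eqref{e:w} exactly when $H+w$ solves \eqref{e:macro} with $C_\eps$ replaced by $K=\EE(A_0+A_1V+A_2V^2)+b$. We choose
\[
C_\eps=K-\bar K+\bar C_\eps .
\]
Let $w$ and $\bar w$ solve \eqref{e:w} and its barred version, from $h_\eps^0-H(0,\cdot)$ and $h^0_\eps-\bar H(0,\cdot)$ respectively. Then
\begin{equation}\label{e:split}
h_\eps=H+w+(K-C_\eps)t,\qquad\bar h_\eps=\bar H+\bar w+(K-C_\eps)t .
\end{equation}

The next theorem is proved in Section~\ref{sec:stoch}. All norms in it are taken over $[0,2]\times\TT$.

\begin{thm}\label{thm:input}
Fix $\eta'\in(\eta,\frac12)$. Under the coupling of Proposition~\ref{prop:coupling}, the following bounds hold in both models, for $i=0,1$ and all scales $\lambda$:
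\begin{gather}
\|\av{f_i}_\lambda\|_\infty\preceq\lambda^{-1/2},\quad\|\av{f_i-\bar f_i}_\lambda\|_\infty\preceq\lambda^{-1/2}(\eps/\lambda)^c,\quad\|\av{f_2-a}_\lambda\|_\infty\preceq(\eps/\lambda)^c,\label{e:in1}\\
|b|\preceq1,\qquad\|\av{\Gamma_0-b}_\lambda\|_\infty+\|\av{\Gamma_1}_\lambda\|_\infty\preceq\eps^c\lambda^{-1/2},\label{e:in2}\\
\sqrt\eps\|\Psi\|_\infty+\|V\|_\infty+\|H\|_{\cC^{\eta'}}+\|S_tH(0,\cdot)\|_{\cC^{\eta'}}\preceq1,\qquad\|H-\bar H\|_\infty\preceq\eps^c.\label{e:in3}
\end{gather}
\end{thm}

By Markov's inequality and a diagonal argument, there are events of probability tending to one on which all these bounds hold with a single deterministic prefactor $\eps^{-o(1)}$. In the next two subsections we work on these events, and all estimates are deterministic.

\subsection{Fixed point problem on a short interval}

To measure the regularity of a function $m$ at the scale $r$, we use
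\[
|m|_r=\sup_z|m(z)|+\sup_{z,z'}\frac{r\,|m(z)-m(z')|}{|z-z'|+\delta}.
\]
Note that $|m|_\delta\le3\sup|m|$, so nothing is required below the scale $\delta$.

\begin{lem}\label{lem:product}
Suppose that $|\av g_s|\le e(s)$ for all $s\le r$, where $s^{3/4}e(s)$ is non-decreasing. Then $|\av{gm}_\lambda|\lesssim e(\lambda\wedge r)|m|_r$ for all $\lambda$. The bound on a given box uses the hypotheses only on that box.
\end{lem}

\begin{proof}
An average over a box is an average of averages over smaller boxes, so we may assume $\lambda\le r$. Writing $m$ as a telescoping sum gives
\begin{equation}\label{e:haar}
\av{gm}_\lambda=\av g_\lambda\av m_\lambda+\sum_{s<\lambda}\big\langle\av g_s\,(\av m_s-\av m_{2s})\big\rangle_\lambda .
\end{equation}
We have $|\av m_s-\av m_{2s}|\lesssim(s/r)|m|_r$ and $\sum_{s<\lambda}s\,e(s)\lesssim\lambda e(\lambda)$.
\end{proof}

Let $\tau$ be a scale within a factor two of $\eps^{c_0}$, where $c_0\in(0,\frac12)$ will be chosen later. The exponents $c$ in this subsection do not depend on $c_0$. A \emph{window} is a set $[t_0,t_0+4\tau^2]\times\TT$ with $t_0\in\tau^2\ZZ\cap[0,1]$. We fix a window, measure time from $t_0$, and extend forcing terms by zero outside it.

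Let $\omega=\omega(t)$ be the largest scale with $\omega\le\tau$ and $\omega^2\le t\vee\delta^2$. The set on which $\omega$ takes a given value is called a \emph{layer}. It is a union of boxes of size $\omega$. For $\bullet\in\{\St,\Wk\}$, let $\|f\|_\bullet$ be the least constant such that $|\av f_\lambda|\le\|f\|_\bullet\,e_\bullet(\lambda,\omega)$ on every layer and for all $\lambda\le\omega$, where
\[
e_\St(\lambda,\omega)=\lambda^{-1/2}\omega^{\eta-3/2},\qquad e_\Wk(\lambda,\omega)=\lambda^{-1/2}(1+\ell/\lambda)^{1/8}\omega^{-5/4}.
\]
We use the strong norm $\|\cdot\|_\St$ for each model and the weak norm $\|\cdot\|_\Wk$ for their difference. From the definitions,
\begin{equation}\label{e:norms}
\|f\|_\St\le\sup\omega^{2-\eta}|f|,\qquad\|f\|_\Wk\le\|\omega^{\eta-1/4}f\|_\St .
\end{equation}
For initial data we use
\[
\|w_0\|_*=\delta^{1-\eta}\|w_0'\|_\infty+\sup_{0<|x-y|\le\tau}\frac{|w_0(x)-w_0(y)|}{|x-y|^\eta}.
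\]

\begin{lem}\label{lem:schauder}
For either norm, we have on the window
\begin{equation}\label{e:schauder}
|\d^kP_\mu*f|\lesssim\mu^{-|k|}(\mu\wedge\omega)^2\,e_\bullet(\mu\wedge\omega,\omega)\,\|f\|_\bullet,
\end{equation}
where $|k|\le1$ if $\mu=\delta$. For $P_\mu-\bar P_\mu$, the same holds with an extra factor $(\delta/\mu)^2$. Moreover, $\|P*f\|_{\cC^\eta}\lesssim\|f\|_\St$. Finally, with $|k|\le1$ if $\omega=\delta$,
\begin{equation}\label{e:semigroup}
|\d^kS_tw_0|\lesssim\omega^{\eta-|k|}\|w_0\|_*\quad(k\ne0),\qquad|\d^k(S_t-\bar S_t)w_0|\lesssim(\delta/\omega)^2\omega^{\eta-|k|}\|w_0\|_* .
\end{equation}
\end{lem}

\begin{proof}
For $\mu=\delta$, use the pointwise bound on $f$ and Proposition~\ref{prop:kernel}(iii). For $\mu>\delta$, apply Lemma~\ref{lem:product} to $m=\d^kP_\mu(z-\cdot)$, which has $|m|_\mu\lesssim\mu^{-1-|k|}$. If $\mu<\omega$, the support of $m$ is covered by boundedly many boxes of size $\mu$ in the layers $\omega$ and $\omega/2$, and \eqref{e:schauder} follows. If $\mu\ge\omega$, cover the part of the support in a layer $s\le\omega$ by boxes of size $s$. Their total volume is $\lesssim\mu s^2$, so they contribute $\lesssim\mu^{-|k|}s^2e_\bullet(s,s)\|f\|_\bullet$. These terms grow geometrically in $s$, which gives \eqref{e:schauder}. The proof for $P_\mu-\bar P_\mu$ is the same.

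By \eqref{e:schauder} and Proposition~\ref{prop:kernel}(iii), the function $P_\mu*f$ has size $\lesssim\mu^\eta\|f\|_\St$ and parabolic Lipschitz constant $\lesssim\mu^{\eta-1}\|f\|_\St$. Summing over $\mu$ gives the $\cC^\eta$ bound.

In \eqref{e:semigroup} we may subtract the constant $w_0(x)$ from $w_0$. The bounds then follow from Proposition~\ref{prop:kernel}(i). For $\omega>\delta$ we use $|w_0(y)-w_0(x)|\lesssim\omega^\eta(1+|x-y|/\omega)\|w_0\|_*$, and for $\omega=\delta$ we use the bound on $w_0'$.
\end{proof}

\begin{prop}\label{prop:local}
There is $c_1>0$, independent of $c_0$, with the following property. Fix $N$ and let $\eps$ be small. On every window, and for every $w_0\in\cC^1$ with $\|w_0\|_*\le N$, equation \eqref{e:w} and its barred version have solutions $w$ and $\bar w$ starting from $w_0$. Uniformly in the window and in $w_0$,
\[
\|f\|_\St+\|\bar f\|_\St\to0,\qquad|w'|+|\bar w'|\lesssim_N\omega^{\eta-1},\qquad|w-\bar w|\le\eps^{c_1}.
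\]
\end{prop}

\begin{proof}
\emph{Step 1: existence.} Let $f$ be any continuous function with $\|f\|_\St\le1$, and let $u=(S_tw_0+P*f)'$. On the layer $\omega$, write $u=\sum_{\mu\le\omega}u_\mu$, where
\[
u_\mu=P'_\mu*f\quad(\mu<\omega),\qquad u_\omega=(S_tw_0)'+\sum_{\mu\ge\omega}P'_\mu*f .
\]
Lemma~\ref{lem:schauder} gives, on this layer,
\begin{equation}\label{e:u}
|u_\mu|_\mu\lesssim\mu^{1/2}\omega^{\eta-3/2},\qquad|u|\lesssim\omega^{\eta-1},\qquad|u(z)-u(z')|\lesssim(|z-z'|+\delta)^{1/2}\omega^{\eta-3/2}.
\end{equation}
For $\lambda\le\omega$, Lemma~\ref{lem:product} and \eqref{e:in1} yield
\begin{equation}\label{e:young}
|\av{f_1u}_\lambda|\preceq\sum_{\mu\le\omega}(\lambda\wedge\mu)^{-1/2}\mu^{1/2}\omega^{\eta-3/2}\preceq\tau^{1/2}e_\St(\lambda,\omega).
\end{equation}
We also have $\|f_0\|_\St\preceq\tau$ and $\omega^{2-\eta}|f_2u^2-b|\preceq\tau^\eta$.

To bound $R$, note that $|V+u|\lesssim\omega^{\eta-1}$, with a constant depending only on $N$, and that
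\[
\omega^{2-\eta}\cdot\eps^{q/2-1}\omega^{q(\eta-1)}=(\eps/\omega)^{q/2-1}\,\omega^{(1-(q-1)(1-2\eta))/2}.
\]
For $q=2+\beta$ both exponents on the right are positive, so this is at most $\eps^c$. For $q=M\ge3$ it is at most $(\eps/\omega)^{1/2}$, by \eqref{e:range}. Hence \eqref{e:R} gives
\begin{equation}\label{e:Rbound}
\omega^{2-\eta}|R(V+u)|\lesssim\eps^c+(\eps/\omega)^{1/2},
\end{equation}
which tends to zero because $\eps/\delta\to0$.

So the right-hand side of \eqref{e:w}, as a function of $f$, maps the unit ball of $\|\cdot\|_\St$ into a ball of radius $o(1)$. The Picard iterates starting from $f=0$ therefore have uniformly bounded $u$. For fixed $\eps$ they converge uniformly, because the nonlinearity is locally Lipschitz and $\|P'(t,\cdot)\|_{L^1}\lesssim t^{-1/2}$. This proves the first two claims, in both models.

\emph{Step 2: the small scales contribute a constant.} On a layer with $\omega>\ell$, split $u=u^-+u^+$, where $u^-=\sum_{\mu\le\ell}u_\mu=P'_{\le\ell}*f$. Step 1 shows that $|f-f_0-f_1u|\le\omega^{\eta-2}$. Using also $\|P'_{\le\ell}\|_{L^1}\lesssim\ell$, $|f_1|\preceq\eps^{-1/2}$ and the last bound of \eqref{e:u}, we get
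\begin{equation}\label{e:small}
u^-=P'_{\le\ell}*f_0+u\cdot(P'_{\le\ell}*f_1)+\oO(\ell^{3/2}\eps^{-1/2}\omega^{\eta-2}).
\end{equation}
Multiply by $f_1$. Since $\ell^{3/2}\eps^{-1}\lesssim\eps^{7/20}$,
\[
f_1u^--b=(\Gamma_0-b)+\Gamma_1u+\oO(\eps^{7/20}\omega^{\eta-2}).
\]
By \eqref{e:in2}, and by \eqref{e:young} with $\Gamma_1$ in place of $f_1$, it follows that $\|\mathbf 1_{\omega>\ell}(f_1u^--b)\|_\St\preceq\eps^c$. The same holds in the reference model.

\emph{Step 3: the difference.} Let $D=\|f-\bar f\|_\Wk$. By \eqref{e:norms}, the layers $\omega\le\ell$ contribute at most $2\ell^{\eta-1/4}$ to $D$. On the other layers,
\begin{align*}
f-\bar f={}&(f_1u^--b)-(\bar f_1\bar u^--\bar b)+R(V+u)+(f_0-\bar f_0)+(f_1-\bar f_1)u^++(f_2-a)u^2\\
&+\bar f_1(u^+-\bar u^+)+a(u+\bar u)(u-\bar u).
\end{align*}
We claim that each term on the first line has weak norm $\preceq\eps^c$. For the first two this is Step 2, and for the third it follows from \eqref{e:norms} and \eqref{e:Rbound}. Next, \eqref{e:in1} implies
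\[
|\av{f_i-\bar f_i}_\lambda|\preceq(\eps/\ell)^c\,\lambda^{-1/2}(1+\ell/\lambda)^{1/8}.
\]
This bounds the fourth term. It also bounds the fifth, by the argument for \eqref{e:young}, since $u^+$ contains only scales $\mu>\ell$. For the sixth, we have $|u_\mu u_\nu|_\mu\lesssim(\mu/\omega)^{1/2}\omega^{2\eta-2}$ for $\mu\le\nu$. So Lemma~\ref{lem:product} gives, for $c\le\eta$,
\[
|\av{(f_2-a)u^2}_\lambda|\preceq(\eps/\lambda)^c\omega^{2\eta-2}\le\eps^ce_\St(\lambda,\omega).
\]

We turn to the second line. For $\ell<\mu\le\omega$, Lemma~\ref{lem:schauder} gives
\[
|u_\mu-\bar u_\mu|_\mu\lesssim(D+\eps^c)\mu^{1/2}\omega^{-5/4}.
\]
As in \eqref{e:young}, the first term therefore has weak norm $\preceq\tau^{1/2}(D+\eps^c)$. By \eqref{e:u}, we have $|u^-|+|\bar u^-|\lesssim\ell^{1/2}\omega^{\eta-3/2}\le\ell^{\eta-1/4}\omega^{-3/4}$, and hence $|u-\bar u|\lesssim(D+\eps^c)\omega^{-3/4}$. By \eqref{e:norms}, the second term has weak norm $\lesssim\tau^\eta(D+\eps^c)$.

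Altogether, $D\preceq\eps^c+\tau^\eta D$. Since $\tau$ is a positive power of $\eps$, we conclude that $D\preceq\eps^c$. Finally,
\[
w-\bar w=(S_t-\bar S_t)w_0+(P-\bar P)*f+\bar P*(f-\bar f),
\]
and this is $\preceq\delta^\eta+D$ by Lemma~\ref{lem:schauder}.
\end{proof}

\subsection{Summing the local errors}

\begin{thm}\label{thm:comparison}
Under the hypotheses of Theorem~\ref{thm:main}, the solution $h_\eps$ exists on $[0,1]$ with probability tending to one, and $h_\eps-\bar h_\eps-(S_t-\bar S_t)h_\eps^0\to0$ in probability in $\cC^\eta([0,1]\times\TT)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:CH}, it suffices to work on the event $\|\bar h_\eps\|_{\cC^\eta([0,2]\times\TT)}\le N-2$, for a fixed $N$. Decrease $c_1$ so that $c_1\le\eta$ and $\|H-\bar H\|_\infty\le\eps^{c_1}$, and set $c_0=c_1/10$. Let $w$ and $\bar w$ now be as in \eqref{e:split}, and put $t_j=j\tau^2$. We show by induction that, for $t_j\le1$,
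\begin{equation}\label{e:induction}
\|w(t_j)\|_*\le N,\qquad\|\bar w(t_j)\|_*\le N,\qquad\|w(t_j)-\bar w(t_j)\|_\infty\le(j+1)\eps^{c_1}.
\end{equation}
By \eqref{e:in3}, we have $\|H(t)\|_*+\|\bar H(t)\|_*\preceq\eps^{1/2-\eta}+\tau^{\eta'-\eta}$, so these norms tend to zero uniformly in $t$. With \eqref{e:delta}, this gives the case $j=0$.

Assume \eqref{e:induction}, and let $\widetilde w$ solve the barred equation from $w(t_j)$ at time $t_j$. By Proposition~\ref{prop:local}, both $w$ and $\widetilde w$ exist on the window starting at $t_j$, and $|w-\widetilde w|\le\eps^{c_1}$ there. The function $d=\widetilde w-\bar w$ solves
\[
\d_td=d''+\big(\bar f_1+a(\widetilde w'+\bar w')\big)d',
\]
so $\|d(t)\|_\infty$ is non-increasing by the maximum principle. Hence, on the window,
\begin{equation}\label{e:sup}
|w-\bar w|\le(j+2)\eps^{c_1}\lesssim\tau^8 .
\end{equation}
At time $t_{j+1}$, both slopes are $\lesssim\tau^{\eta-1}$, so they contribute $o(1)$ to $\|\cdot\|_*$. By \eqref{e:split}, it follows that $\|\bar w(t_{j+1})\|_*\le N-2+o(1)$. Interpolating between \eqref{e:sup} and the bound on the slopes gives $\|(w-\bar w)(t_{j+1})\|_*=o(1)$. These errors are uniform in $j$, so the induction is complete.

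Proposition~\ref{prop:kernel}(i) gives
\begin{equation}\label{e:linsup}
\|(S_t-\bar S_t)h^0_\eps\|_\infty\lesssim\eps\|\d_xh^0_\eps\|_\infty=o(\eps^\eta).
\end{equation}
So the function in the statement is $\lesssim\tau^8$, and its H\"older quotients over distances at least $\tau^2$ tend to zero. For smaller distances, write it as
\[
\big(H-S_tH(0,\cdot)\big)+\big(w-S_tw(0)\big)
\]
minus the barred version. We bound each bracket separately. The quotients of the first are $\preceq\tau^{2(\eta'-\eta)}$, by \eqref{e:in3}. On the first window, the second bracket equals $P*f$, and $\|P*f\|_{\cC^\eta}\lesssim\|f\|_\St\to0$. Any remaining pair of points lies in the layer $\omega=\tau$ of the window starting at some $t_j$. There the second bracket equals $P*f+S_{t-t_j}w(t_j)-S_tw(0)$, with $f$ restricted to that window. By \eqref{e:semigroup} and the semigroup property, the last two terms have Lipschitz constant $\lesssim\tau^{\eta-1}$. Their quotients are therefore $\lesssim\tau^{1-\eta}$.
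\end{proof}

\subsection{The initial layer}

\begin{lem}\label{lem:linear}
Under \eqref{e:data1}, the norms of $(S_t-\bar S_t)h^0_\eps$ in $L^\infty([0,1],\cC^\eta)$ and $\cC^\eta([\eps^2,1]\times\TT)$ tend to zero. If also \eqref{e:data2} holds with $\gamma\ge n\eta$, then so does its norm in $\cC^\eta([0,1]\times\TT)$.
\end{lem}

\begin{proof}
By \eqref{e:linsup}, only distances below $\eps$ matter, and there we treat the two semigroups separately. We have $|\d_xS_th^0_\eps|=o(\eps^{\eta-1})$ for all $t$, and $|\d_tS_th_\eps^0|=o(\eps^{\eta-2})$ for $t\ge\eps^2$. This proves the first claim. Under \eqref{e:data1} and \eqref{e:data2}, the $\cC^{\gamma-1}$ seminorm of $\d_xh^0_\eps$ is $o(\eps^{\eta-\gamma})$. The kernel $P(t,\cdot)$ is even and has integral one, so for $t\le\eps^2$ and $t'\ge0$,
\[
\|(S_{t'+t}-S_{t'})h^0_\eps\|_\infty\lesssim\|S_th^0_\eps-h^0_\eps\|_\infty\le o(\eps^{\eta-\gamma})\,\sigma(t)^\gamma=o(\eps^\eta)(t/\eps^2)^{\gamma/(2n)}.
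\]
If $\gamma\ge n\eta$, this is at most $o(1)\,t^{\eta/2}$. The same bounds hold for $\bar S_t$.
\end{proof}

The next proposition justifies Remark~\ref{rmk:range}. It is not used in the proof of Theorem~\ref{thm:main}. We set the norm of $h_\eps$ to be infinite if the solution blows up.

\begin{prop}\label{prop:counter}
Fix $\qQ$, $\eta\in(\frac14,\frac12)$ and $\gamma\in(1,2)$. Suppose that either
\begin{enumerate}
\item[(a)] $M>6$, \eqref{e:range} fails, $F(x)=|x|^M$ and $\theta$ has compact support, or
\item[(b)] \eqref{e:range} holds and $\gamma<n\eta$.
\end{enumerate}
Then there are smooth data satisfying \eqref{e:data1} and \eqref{e:data2} with $h^0=0$ such that, for every choice of $C_\eps$, we have $\|h_\eps\|_{\cC^\eta([0,1]\times\TT)}\to\infty$ in probability.
\end{prop}

\begin{proof}
(a) Take $0\ne g\in\cC_c^\infty(\RR)$ and $h_\eps^0=\vartheta g(\cdot/\eps)$, with $\vartheta=\eps^\eta/|\log\eps|$. Put $T=\eps^{3/2}(\sqrt\eps/\vartheta)^{M-1}$. As \eqref{e:range} fails, $T\le\eps^{2+\kappa}$ for some $\kappa>0$. Let $U(t,x)=\vartheta^{-1}h_\eps(Tt,\eps x)$. Then $v=U'$ solves
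\begin{equation}\label{e:burgers}
\d_tv=T\eps^{-2}\lL v+(|v|^M)'+\Xi,\qquad v(0)=g'.
\end{equation}
Each ball of radius $\eps$ contains $\preceq1$ Poisson points. So, on events of probability tending to one, the rescaled noise $\Xi$ and its first two space derivatives tend to zero uniformly for $t\le1$.

Let $\phi$ be a weight on the circle of length $\eps^{-1}$, comparable to $e^{-|x|}$ and with $|\phi^{(j)}|\lesssim_j\phi$. Let $\mathcal E(t)$ be the supremum of $\sum_{j\le2}\int\phi^2(\d_x^jv)^2$ over all translates of $\phi$, so that $\|v\|_{\cC^1}^2\lesssim\mathcal E$. We differentiate these integrals in time. The term with $\lL$ contributes at most a multiple of $\mathcal E$, by G\aa rding's inequality for $\phi\lL\phi^{-1}$. In the nonlinear term, the only third derivative appears in $\int\phi^2F'(v)v''v'''=-\frac12\int(\phi^2F'(v))'(v'')^2$. Hence $\mathcal E(t)\lesssim1+\int_0^t(1+\mathcal E)^M$. So $v$ is bounded in $\cC^1$ on a time interval $[0,t_*]$ independent of $\eps$.

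Suppose that $\|h_\eps\|_{\cC^\eta}$ stayed bounded along a sequence of realisations in these events. Then $|U-g|\lesssim T^{\eta/2}/\vartheta\to0$ on $[0,t_*]$, and by interpolation $v\to g'$ uniformly. Passing to the limit in \eqref{e:burgers} in the sense of distributions gives $(|g'|^M)'=0$, which is false.

(b) Take $h_\eps^0(x)=\eps^{\eta+\gamma}|\log\eps|^{-1}\sin(2\pi\lfloor\eps^{-2}\rfloor x)$. The amplitude of $S_th^0_\eps$ is halved at a time of order $\eps^{2+2n}$. So its $\cC^\eta$ norm is $\gtrsim\eps^{\gamma-n\eta}/|\log\eps|\to\infty$. By Theorem~\ref{thm:main}(i), $h_\eps-S_th^0_\eps$ is bounded in probability for our choice of $C_\eps$. Another choice adds a function of $t$ alone, which cannot cancel the sine.
\end{proof}

\section{Moments and coupling for the Poisson point process}\label{sec:poisson}

For $\varphi$ on $\RR\times\TT$ and $j\ge2$, the $j$-th cumulant of $\zeta(\varphi)$ is $\eps^{3(j-2)/2}\int\varphi^j$. Therefore
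\begin{equation}\label{e:rosenthal}
\|\zeta(\varphi)\|_{L^p(\Omega)}\lesssim_p\|\varphi\|_{L^2}+\eps^{3/2}\|\varphi\|_\infty .
\end{equation}
The periodisation of $\theta_\eps$ has $L^1$ norm $\lesssim1$ and supremum $\lesssim\eps^{-3}$, and hence $L^2$ norm $\lesssim\eps^{-3/2}$. With Young's inequality for convolutions, this gives
\begin{equation}\label{e:moments}
\xi_\eps(z)\preceq\eps^{-3/2},\qquad\xi_\eps(\varphi)\preceq\|\varphi\|_{L^2}.
\end{equation}
The second bound also holds for $\bar\xi_\eps$.

We use two classical facts about a standard Gaussian variable $Y$. First, for $v\ge2$ it can be coupled with a Poisson variable $N$ of mean $v$ so that $\|N-v-\sqrt vY\|_{L^p}\lesssim_p\log v$ for all $p$. This is a special case of \cite[Theorem~1]{KMT}. Second, let $B$ be the quantile transform of $Y$ with the binomial law of parameters $(j,\frac12)$. Then $|B-\frac j2-\frac12\sqrt jY|\le1+Y^2/8$. This is Tusn\'ady's lemma \cite{BM}.

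\begin{prop}\label{prop:coupling}
One can couple $\Pi_\eps$ and $\xi$ so that the following holds. If $\varphi$ is supported in a ball of radius $\lesssim\mu$, with $|\varphi|\le1$ and $|\varphi(z)-\varphi(z')|\le|z-z'|/\mu$, then
\[
(\xi_\eps-\bar\xi_\eps)(\varphi)\preceq\mu^{3/2}(\eps/\mu)^{3/8}.
\]
\end{prop}

\begin{proof}
We pass from a box to its eight sub-boxes by three successive halvings. For each rectangle $I$ that occurs, we construct the number $N_I$ of Poisson points in $I$. Put $v_I=\eps^{-3}|I|$ and $E_I=N_I-v_I-\eps^{-3/2}\xi(I)$. For the boxes of size one, apply the first fact independently in each box, so that $E_I\preceq1$.

If $I$ has halves $I'$ and $I''$, let $Y_I=|I|^{-1/2}(\xi(I')-\xi(I''))$. These Haar coefficients are independent standard Gaussians. Let $N_{I'}$ be the quantile transform of $Y_I$ with the binomial law of parameters $(N_I,\frac12)$, and put $N_{I''}=N_I-N_{I'}$. This defines a Poisson point process. By Tusn\'ady's lemma,
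\[
|E_{I'}-\tfrac12E_I|=|E_{I''}-\tfrac12E_I|\le1+Y_I^2+|Y_I|\,|\sqrt{N_I}-\sqrt{v_I}| .
\]
The right-hand side is bounded in every $L^p$ when $v_I\ge1$. Hence $(\zeta-\xi)(I)=\eps^{3/2}E_I\preceq\eps^{3/2}$ for all dyadic boxes $I$ of size at least $\eps$.

Let $\varphi_0$ be obtained by averaging $\varphi$ over the dyadic boxes of size $\varrho\in[\eps,\mu]$. Then $(\zeta-\xi)(\varphi_0)\preceq(\mu/\varrho)^3\eps^{3/2}$. Since $\int|z||\theta_\eps(z)|\,dz\lesssim\eps$, the mollifications of $\varphi$ by $\theta_\eps$ and by $\rho_\eps$ differ from $\varphi_0$ by $\lesssim\varrho/\mu$ in supremum norm and by $\lesssim\mu^{3/2}\varrho/\mu$ in $L^2$. By \eqref{e:rosenthal} and its Gaussian counterpart,
\[
(\xi_\eps-\bar\xi_\eps)(\varphi)\preceq(\mu/\varrho)^3\eps^{3/2}+\mu^{3/2}\varrho/\mu .
\]
Choose $\varrho/\mu$ of order $(\eps/\mu)^{3/8}$.
\end{proof}

\section{Preliminary estimates}\label{sec:prelim}

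For random fields $g$ and $m$, define
\[
[g]_\lambda=\sup_{z,\ |\varphi|\le1}\|\av{\varphi g}_\lambda(z)\|_{L^p},\qquad\{m\}_r=\sup_z\|m(z)\|_{L^p}+\sup_{z,z'}\frac{r\,\|m(z)-m(z')\|_{L^p}}{|z-z'|+\delta},
\]
where $\varphi$ ranges over deterministic measurable functions. A bound on these quantities is always meant for every finite $p$. By Minkowski's inequality, $[g]_\lambda$ is non-increasing in $\lambda$, and $[g]_\delta$ is a pointwise moment bound. By H\"older's inequality, bounds on $\{\cdot\}_r$ can be multiplied.

A star records that the two models are close. We write $[g]^*_\lambda\preceq\vartheta$ if
\[
[g]_\lambda+[\bar g]_\lambda\preceq\vartheta\qquad\text{and}\qquad[g-\bar g]_\lambda\preceq\vartheta\,(\eps/\lambda)^c,
\]
and we define $\{m\}_r^*\preceq\vartheta$ in the same way, with the factor $(\eps/r)^c$. Both lemmas below are linear in each field, so they can be used with deterministic prefactors.

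\begin{lem}\label{lem:rules}
Let $0\le\alpha\le\frac12$.
\begin{enumerate}
\item[(P)] If $[g]_s\preceq s^{-\alpha}$ for $s\le r$ and $\{m\}_r\preceq1$, then $[gm]_\lambda\preceq(\lambda\wedge r)^{-\alpha}$ for all $\lambda$. If the hypotheses hold with stars, then so does the conclusion for $\lambda\le r$.
\item[(K)] If $[g]_\mu\preceq1$, then $\{P'_\mu*g\}_\mu\preceq\mu$. The same holds with stars.
\end{enumerate}
\end{lem}

\begin{proof}
For (P), apply \eqref{e:haar} to $\varphi g$ and $m$, use H\"older's inequality in each term, and sum as in Lemma~\ref{lem:product}. For the starred version, write $gm-\bar g\bar m=(g-\bar g)m+\bar g(m-\bar m)$ and take $c\le\frac14$.

For (K) with $\delta<\mu<1$, the kernel $\d^kP'_\mu(z-\cdot)$ is bounded by a multiple of $\mu^{-2-|k|}$ and is supported in boundedly many boxes of size $\mu$. So $\d^kP_\mu'*g\preceq\mu^{1-|k|}$ by the definition of $[g]_\mu$. For $\mu=1$, sum over unit boxes using the exponential decay. For $\mu=\delta$, use $\|P'_\delta\|_{L^1}\lesssim\delta$. The starred version follows from the bound on $P_\mu-\bar P_\mu$. It needs no extra argument for $\mu=\delta$, since $\delta\preceq\eps$.
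\end{proof}

A field is \emph{$r$-local} if its value at $z$ depends only on the underlying noise ($\zeta$ or $\xi$, according to the model) within distance $10r$ of $z$.

\begin{lem}\label{lem:local}
Let $0<\alpha\le1$ and $[g]_\mu\preceq\mu^{-\alpha}$. Suppose that for every scale $r\in[\mu,1)$ there is an $r$-local field $g^r$ with
\begin{equation}\label{e:localhyp}
[g-g^r]_r\preceq r^{-\alpha}.
\end{equation}
Then $[g^\circ]_\lambda\preceq\lambda^{-\alpha}$ for all $\lambda\ge\mu$. If $\mu=\delta$, the hypotheses hold in both models, and \eqref{e:localhyp} holds with a star, then so does the conclusion.
\end{lem}

\begin{proof}
If $X$ is $s$-local and $s\le\lambda$, then
\[
[X^\circ]_\lambda\lesssim(s/\lambda)^{3/2}[X]_s .
\]
Indeed, an average over a box of size $\lambda$ is the mean of $(\lambda/s)^3$ averages over boxes of size $s$. These fall into boundedly many families of independent centred variables. For each family, $\|\sum X_j\|_{L^p}^2\lesssim_p\sum\|X_j\|_{L^p}^2$ for $p\ge2$, by the Marcinkiewicz--Zygmund inequality.

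The case $\lambda=\mu$ of the lemma is trivial. For $\mu\le r<\lambda$, write $g^r=g^\mu+\sum_{\mu<s\le r}(g^s-g^{s/2})$. The term with index $s$ is $s$-local and has $[\,\cdot\,]_s\preceq s^{-\alpha}$. Hence
\[
[(g^r)^\circ]_\lambda\preceq\sum_{s\le r}(s/\lambda)^{3/2}s^{-\alpha}\lesssim(r/\lambda)^{1/2}\lambda^{-\alpha}.
\]
Taking $r=\lambda/2$ and adding \eqref{e:localhyp} proves the first claim. In the starred case, we get
\[
[g^\circ-\bar g^\circ]_\lambda\preceq(r/\lambda)^{1/2}\lambda^{-\alpha}+r^{-\alpha}(\eps/r)^c .
\]
Choose $r$ equal to $\lambda(\eps/\lambda)^{c/4}$ up to a logarithmic factor. Both terms are then $\preceq\lambda^{-\alpha}(\eps/\lambda)^{c/8}$.
\end{proof}

\section{Bounds on the stochastic objects}\label{sec:stoch}

We now prove Theorem~\ref{thm:input}. Unstarred bounds are proved for both models at once.

The laws of both noises are invariant under $x\mapsto-x$, and $F$, $\theta$, $\rho$ and $P_\mu$ are even in space. Reflecting the noise therefore reflects each of our fields and multiplies it by a sign. We call the field \emph{even} or \emph{odd} accordingly. The fields $\Psi$ and $A_1$ are odd, $A_0$ and $A_2$ are even, and convolution with $P'_\mu$ changes the parity. An odd stationary field has mean zero.

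\subsection{The free field and the coupling constant}

For $r<1$, define the $r$-local fields
\[
\Psi^r=P'_{\le r}*(\theta_\eps\mathbf 1_{|\cdot|\le r})*\zeta,\qquad\bar\Psi^r=\bar P'_{\le r}*\bar\xi_\eps,
\]
and put $m_r=\Psi-\Psi^r$. A superscript $r$ on any other object means that $\Psi$ is replaced by $\Psi^r$ in its definition.

\begin{lem}\label{lem:free}
We have $\{m_r\}^*_r\preceq r^{-1/2}$. Moreover, $\sqrt\eps\,\Psi\preceq1$ and $\sqrt\eps\,\Psi^r\preceq1$ pointwise.
\end{lem}

\begin{proof}
For $\mu>\delta$, the bound \eqref{e:moments} and Propositions~\ref{prop:kernel}(ii) and~\ref{prop:coupling} give
\begin{equation}\label{e:Xmu}
\d^kP_\mu*\xi_\eps\preceq\mu^{1/2-|k|},\qquad\d^k(P_\mu*\xi_\eps-\bar P_\mu*\bar\xi_\eps)\preceq\mu^{1/2-|k|}(\eps/\mu)^{3/8}.
\end{equation}
For $\mu=1$ we take $k\neq0$ and use a partition of unity in time. So $\sum_{\mu>r}P'_\mu*\xi_\eps$ satisfies the bound claimed for $m_r$.

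In the Poisson model, $m_r$ also contains $P'_{\le r}*(\theta_\eps\mathbf 1_{|\cdot|>r})*\zeta$. The periodisation of $\theta_\eps\mathbf 1_{|\cdot|>r}$ has $L^1$ norm $\lesssim(\eps/r)^{1+\alpha_0}$ and supremum $\lesssim r^{-3}(\eps/r)^{1+\alpha_0}$. By \eqref{e:rosenthal} and $\|P'_{\le r}\|_{L^1}\lesssim r$, this extra term is $\preceq r^{-1/2}(\eps/r)^{1+\alpha_0}$ pointwise. It thus has $\{\cdot\}_r\preceq r^{-1/2}(\eps/r)^{\alpha_0}$.

Finally, $P'_\delta*\xi_\eps\preceq\delta\eps^{-3/2}$, and $\bar\Psi$ is Gaussian with variance $\frac12(\|\rho_\eps\|_{L^2}^2-1)$. With \eqref{e:Xmu} and the bound on $m_r$, this gives the pointwise bounds.
\end{proof}

\begin{lem}\label{lem:a}
We have $\EE A_2-a\preceq\eps^{\beta/2}$ and $\eps C_\eps\to\EE F(\psi)$.
\end{lem}

\begin{proof}
Construct $\Psi$ and $\Psi^r$ from a Poisson process on $\RR^2$ instead of $\RR\times\TT$. By scaling, $\sqrt\eps\,\Psi(0)$ then has the law of $\psi$. For $r=\frac18$, the law of $\Psi^r(0)$ is the same in the two constructions. In both, $\Psi(0)-\Psi^r(0)\preceq1$. On $\RR^2$ this follows as in Lemma~\ref{lem:free}, since $P'-P'_{\le r}$ is bounded in $L^2(\RR^2)$ by \eqref{e:Pz}. Assumption~\ref{as:F} now gives the first claim, and also $\eps\EE A_0\to\EE F(\psi)$.

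We have $\EE\bar A_0=\bar C_\eps-\frac a2$. The other terms of $K$ and $\bar K$ are $\preceq\eps^{-1/2}$ by Theorem~\ref{thm:input}, whose proof uses only the first claim.
\end{proof}

\subsection{Nonlinear functions of the free field}

We expand $A_j^r$ around $\Psi$. Assumption~\ref{as:F} and Lemma~\ref{lem:free} give, pointwise,
\begin{equation}\label{e:taylor}
\begin{split}
A_2-A_2^r&=\oO\big((\eps/r)^{\beta/2}\big),\\
A_1-A_1^r&=2A_2m_r+\oO\big(r^{-1/2}(\eps/r)^{\beta/2}\big),\\
A_0-A_0^r&=A_1m_r-A_2m_r^2+\oO\big(r^{-1}(\eps/r)^{\beta/2}\big).
\end{split}
\end{equation}
In particular, $A_1-A_1^r\preceq r^{-1/2}$ pointwise.

\begin{prop}\label{prop:A}
For all $\lambda$, we have $[A_2]^*_\lambda\preceq1$, $[A_1]^*_\lambda\preceq\lambda^{-1/2}$ and $[A_0^\circ]^*_\lambda\preceq\lambda^{-1}$.
\end{prop}

\begin{proof}
We have $A_j\preceq\eps^{j/2-1}$ pointwise, and we apply Lemma~\ref{lem:local} three times with $\mu=\delta$. The first line of \eqref{e:taylor} gives $[A_2^\circ]_\lambda\preceq(\eps/\lambda)^{\beta/2}$. With Lemma~\ref{lem:a} and $\bar A_2=a$, this is the first bound. By (P), the second line then gives $[A_1-A_1^r]^*_r\preceq r^{-1/2}$. As $A_1$ is odd, the second bound follows. By (P) again, the third line gives $[A_0-A_0^r]^*_r\preceq r^{-1}$, and the third bound follows.
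\end{proof}

Put $V_\mu=P'_\mu*A_0$ and $\Phi_\mu=P'_\mu*A_1$. The kernel $P'_\mu$ annihilates constants, and (P) gives $[A_0-A_0^r]_\mu\preceq(\mu r)^{-1/2}$ for $\mu\le r$. So (K) yields
\begin{equation}\label{e:V}
\{V_\mu\}^*_\mu\preceq1,\qquad\{\Phi_\mu\}_\mu\preceq\mu^{1/2},
\end{equation}
and, for $\mu\le r<1$,
\begin{equation}\label{e:Vr}
\{V_\mu-V_\mu^r\}_\mu\preceq(\mu/r)^{1/2},\qquad\{\Phi_\mu-\Phi_\mu^r\}_\mu\preceq\mu r^{-1/2}.
\end{equation}

\subsection{Products}

\begin{lem}\label{lem:order0}
For all $\lambda$ and all $\mu\le\nu$,
\[
[A_2V_\mu]_\lambda\preceq(\mu/\lambda)^{\beta/2},\qquad[(A_2V_\mu V_\nu)^\circ]_\lambda\preceq(\nu/\lambda)^{\beta/2},\qquad[A_1\Phi_\mu]_\lambda\preceq(\mu/\lambda)^{1/2}.
\]
\end{lem}

\begin{proof}
When the right-hand side is at least one, each bound follows from (P) and \eqref{e:V}. Otherwise we apply Lemma~\ref{lem:local}, starting at the scales $\mu$, $\nu$ and $\mu$ respectively. By \eqref{e:taylor} and \eqref{e:Vr}, replacing $\Psi$ with $\Psi^r$ changes the first two products pointwise by $\oO((\mu/r)^{\beta/2})$ and $\oO((\nu/r)^{\beta/2})$. It changes the third by $A_1(\Phi_\mu-\Phi_\mu^r)+(A_1-A_1^r)\Phi_\mu^r$, which has $[\,\cdot\,]_\mu\preceq(\mu/r)^{1/2}$ by (P). The first and third products are odd, so they are already centred.
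\end{proof}

\begin{lem}\label{lem:A1V}
For $\lambda\ge\mu$, we have $[(A_1V_\mu)^\circ]_\lambda\preceq\lambda^{-1/2}(\mu/\lambda)^{\beta/2}$.
\end{lem}

\begin{proof}
Rule (P) gives $[A_1V_\mu]_\mu\preceq\mu^{-1/2}$. Let $\mu\le r<1$, and put $m=m_r$ and $\vartheta=r^{-1/2}(\mu/r)^{\beta/2}$. By Lemma~\ref{lem:local} with $\alpha=(1+\beta)/2$, it suffices to show that $[A_1V_\mu-A_1^rV_\mu^r]_r\preceq\vartheta$. By \eqref{e:taylor} and \eqref{e:Vr},
\begin{align*}
A_1V_\mu-A_1^rV_\mu^r&=(A_1-A_1^r)V_\mu+A_1(V_\mu-V_\mu^r)+\oO(\vartheta)\\
&=m\,(2A_2V_\mu+A_1\Phi_\mu)+A_1\cdot\big(P'_\mu*\oO(r^{-1})\big)+A_1W+\oO(\vartheta),
\end{align*}
where $W=P'_\mu*(A_1m)-m\Phi_\mu$. The first term has $[\,\cdot\,]_r\preceq\vartheta$, by Lemma~\ref{lem:order0} and (P). The second has $[\,\cdot\,]_\mu\preceq\mu^{1/2}/r\le\vartheta$, by (K) and (P).

For the third term, fix a box of size $\mu$ and a point $z_0$ in it. The field $W$ is unchanged if $m$ is replaced by $m-m(z_0)$. Only values within distance $10\mu$ of $z_0$ enter (P) and (K), and there $\{m-m(z_0)\}_\mu\preceq\mu r^{-3/2}$. So $\{W\}_\mu\preceq\mu^{3/2}r^{-3/2}$ on the box, and (P) gives $[A_1W]_\mu\preceq\mu r^{-3/2}\le\vartheta$.
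\end{proof}

\begin{prop}\label{prop:f}
For $i=0,1$ and all $\lambda$, we have $[f_i]^*_\lambda\preceq\lambda^{-1/2}$.
\end{prop}

\begin{proof}
Since $V=\sum_\mu V_\mu$ and $A_1$ is covered by Proposition~\ref{prop:A}, it suffices to prove, for $\mu\le\nu$,
\[
[(A_1V_\mu)^\circ]^*_\lambda\preceq\lambda^{-1/2},\qquad[A_2V_\mu]^*_\lambda\preceq1,\qquad[(A_2V_\mu V_\nu)^\circ]^*_\lambda\preceq1 .
\]
For $\lambda\le\mu$, these follow from the starred rule (P). Let $\lambda>\mu$. The unstarred bounds follow from Lemma~\ref{lem:A1V} and from pointwise estimates. For the differences between the two models, we can either use the starred bound at the scale $\mu$ or bound each model separately. The three differences are thus dominated, respectively, by
\begin{gather*}
\lambda^{-1/2}\min\big\{(\lambda/\mu)^{1/2}(\eps/\mu)^c,\ (\mu/\lambda)^{\beta/2}\big\},\qquad\min\big\{(\eps/\mu)^c,\ (\mu/\lambda)^{\beta/2}\big\},\\
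\min\Big\{\Big(\frac\eps\mu\Big)^c,\ \Big(\frac\mu{\lambda\wedge\nu}\Big)^{\beta/2},\ \Big(\frac{\lambda\wedge\nu}\lambda\Big)^{\beta/2}\Big\}.
\end{gather*}
The middle entry of the last line is (P) with $g=A_2V_\mu$ and $m=V_\nu$. In the first minimum, use the first entry if $\mu/\lambda\ge(\eps/\lambda)^{c/2}$ and the second otherwise. In each of the other two, the product of the ratios is $\eps/\lambda$. So every minimum is bounded by a positive power of $\eps/\lambda$.
\end{proof}

\subsection{The small-scale processes}

\begin{prop}\label{prop:Gamma}
We have $b\preceq1$ and $[\Gamma_0^\circ]_\lambda+[\Gamma_1]_\lambda\preceq\eps^{3/20}\lambda^{-1/2}$ for all $\lambda$.
\end{prop}

\begin{proof}
Proposition~\ref{prop:f}, (K) and (P) give $[f_1\cdot(P'_\mu*f_0)]_\mu\preceq1$. By stationarity, summing over $\mu\le\ell$ gives $b\preceq1$.

Pointwise, $A_1\preceq\eps^{-1/2}$ and $A_2,V\preceq1$. So, up to terms $\oO(\ell\eps^{-1/2})=\oO(\eps^{2/5})$, the fields $\Gamma_1$ and $\Gamma_0$ are equal to
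\[
X=\sum_{\mu\le\ell}A_1\Phi_\mu\qquad\text{and}\qquad\sum_\nu X_\nu,\quad X_\nu=A_1\cdot\big(P'_{\le\ell}*(A_1V_\nu)\big).
\]
Lemma~\ref{lem:order0} gives $[X]_\lambda\preceq(\ell/\lambda)^{1/2}$, which settles $\Gamma_1$.

Let $\ell'$ be a scale of order $\eps^{1/2}$, and suppose first that $\nu\le\ell'$. Pointwise, $X_\nu\preceq\ell/\eps$, and $X_\nu-X_\nu^r\preceq(\ell/\eps)(\ell'/r)^{1/2}$ for $r\ge\ell'$. We use the pointwise bound for $\lambda\le\ell'$ and Lemma~\ref{lem:local} otherwise, and obtain
\[
[X_\nu^\circ]_\lambda\preceq(\ell/\eps)(\ell'/\lambda)^{1/2}\lesssim\eps^{3/20}\lambda^{-1/2}.
\]
If $\nu>\ell'$, then $V_\nu$ varies by $\oO(\ell/\ell')$ over the distance $\ell$. Hence $X_\nu=XV_\nu+\oO(\ell^2/(\eps\ell'))$, and this error is $\oO(\eps^{3/10})$. Finally, (P) gives $[XV_\nu]_\lambda\preceq(\ell/(\lambda\wedge\nu))^{1/2}\lesssim\eps^{1/5}\lambda^{-1/2}$.
\end{proof}

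\subsection{Uniform bounds -- proof of Theorem~\ref{thm:input}}

We start with $H$. By Parseval's identity and $\qQ(k)\gtrsim k^2$, the periodised kernel satisfies
\begin{equation}\label{e:L2}
\|P(z-\cdot)-P(z'-\cdot)\|_{L^2(\RR\times\TT)}\lesssim|z-z'|^{1/2}\qquad\text{for }|z-z'|\lesssim1 .
\end{equation}
By \eqref{e:moments}, the part of $H$ coming from $\xi_\eps$ has increments $\preceq|z-z'|^{1/2}$. As in the proof of (K), Propositions~\ref{prop:kernel} and~\ref{prop:A} show that each $P_\mu*A_0^\circ$ has increments $\preceq|z-z'|$. For $\mu=1$, only these increments are defined and needed. Both arguments still apply if $\xi_\eps+A_0^\circ$ is multiplied by $\mathbf 1_{t<0}$, which turns $H$ into $S_tH(0,\cdot)$ for $t\ge0$. Kolmogorov's criterion gives the two H\"older bounds in \eqref{e:in3}.

Next we compare $H$ and $\bar H$ scale by scale, using \eqref{e:Xmu} and the starred bound on $A_0^\circ$. At the smallest scale we use $\|P_\delta\|_{L^2}\lesssim\delta^{1/2}$, which follows from \eqref{e:Pz}. This gives
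\[
(H-\bar H)(z)\preceq\sum_\mu\big(\mu^{1/2}(\eps/\mu)^{3/8}+\mu(\eps/\mu)^c\big)\preceq\eps^c .
\]

We now have pointwise versions of all the supremum bounds in \eqref{e:in3}. The fields $\Psi$ and $V$ have increments $\preceq\eps^{-2}|z-z'|^{1/2}$. This follows from the $L^1$ continuity of the kernels $P'_\mu$ and the pointwise bounds on $\xi_\eps$ and $A_0$. For $\bar\Psi$, use \eqref{e:L2} and $\|\rho_\eps'\|_{L^1}\lesssim\eps^{-1}$ instead. By Kolmogorov's criterion, it therefore suffices to take the suprema over a grid whose mesh is a high power of $\eps$. As $p$ is arbitrary, the relation $\preceq$ is preserved by maxima over polynomially many variables. This proves \eqref{e:in3}, and the bounds on $\Psi$ and $V$ hold on $[-1,2]\times\TT$ as well.

For $\lambda>\delta$, the bounds \eqref{e:in1} and \eqref{e:in2} are maxima over polynomially many boxes. They follow from Propositions~\ref{prop:A}, \ref{prop:f} and~\ref{prop:Gamma}. For $\lambda=\delta$, they follow from the uniform bounds on $\Psi$ and $V$, which give $\|f_0\|_\infty+\|f_1\|_\infty\preceq\eps^{-1/2}$, $\|f_2\|_\infty\preceq1$ and $\|\Gamma_i\|_\infty\preceq\ell/\eps$. This completes the proof of Theorem~\ref{thm:input}, and with it that of Theorem~\ref{thm:main}.\qed

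\begin{thebibliography}{LOTT24}

\bibitem[AC22]{AC} A.~Adhikari and S.~Chatterjee. An invariance principle for the 1D KPZ equation. arXiv:2208.02492.

\bibitem[BG97]{BG} L.~Bertini and G.~Giacomin. Stochastic Burgers and KPZ equations from particle systems. \emph{Comm. Math. Phys.} 183 (1997).

\bibitem[BM89]{BM} J.~Bretagnolle and P.~Massart. Hungarian constructions from the nonasymptotic viewpoint. \emph{Ann. Probab.} 17 (1989).

\bibitem[EH19]{EH} D.~Erhard and M.~Hairer. Discretisation of regularity structures. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019).

\bibitem[EKY13]{EKY} L.~Erd\H os, A.~Knowles and H.-T.~Yau. Averaging fluctuations in resolvents of random band matrices. \emph{Ann. Henri Poincar\'e} 14 (2013).

\bibitem[GIP16]{GIP} M.~Gubinelli, P.~Imkeller and N.~Perkowski. A Fourier analytic approach to pathwise stochastic integration. \emph{Electron. J. Probab.} 21 (2016).

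\bibitem[GJ14]{GJ} P.~Gon\c calves and M.~Jara. Nonlinear fluctuations of weakly asymmetric interacting particle systems. \emph{Arch. Ration. Mech. Anal.} 212 (2014).

\bibitem[GP16]{GP} M.~Gubinelli and N.~Perkowski. The Hairer--Quastel universality result at stationarity. \emph{RIMS K\^oky\^uroku Bessatsu} B59 (2016).

\bibitem[Gub04]{Gubinelli} M.~Gubinelli. Controlling rough paths. \emph{J. Funct. Anal.} 216 (2004).

\bibitem[Hai13]{Hairer} M.~Hairer. Solving the KPZ equation. \emph{Ann. of Math.} 178 (2013).

\bibitem[HQ18]{HQ} M.~Hairer and J.~Quastel. A class of growth models rescaling to KPZ. \emph{Forum Math. Pi} 6 (2018).

\bibitem[HS17]{HS} M.~Hairer and H.~Shen. A central limit theorem for the KPZ equation. \emph{Ann. Probab.} 45 (2017).

\bibitem[HS24]{HSt} M.~Hairer and R.~Steele. The BPHZ theorem for regularity structures via the spectral gap inequality. \emph{Arch. Ration. Mech. Anal.} 248 (2024).

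\bibitem[HX19]{HX} M.~Hairer and W.~Xu. Large-scale limit of interface fluctuation models. \emph{Ann. Probab.} 47 (2019).

\bibitem[KMT76]{KMT} J.~Koml\'os, P.~Major and G.~Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF.~II. \emph{Z. Wahrsch. Verw. Gebiete} 34 (1976).

\bibitem[KWX24]{KWX} F.~Kong, H.~Wang and W.~Xu. Hairer--Quastel universality for KPZ -- polynomial smoothing mechanisms, general nonlinearities and Poisson noise. arXiv:2403.06191.

\bibitem[KZ22]{KZ} F.~Kong and W.~Zhao. A frequency-independent bound on trigonometric polynomials of Gaussians and applications. arXiv:2208.05200.

\bibitem[LOTT24]{LOTT} P.~Linares, F.~Otto, M.~Tempelmayr and P.~Tsatsoulis. A diagram-free approach to the stochastic estimates in regularity structures. \emph{Invent. Math.} 237 (2024).

\bibitem[Mue91]{Mueller} C.~Mueller. On the support of solutions to the heat equation with noise. \emph{Stochastics Stochastics Rep.} 37 (1991).

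\bibitem[SS26]{SS} J.~Sauer and R.~Steele. Pathwise global-in-time existence for the generalised KPZ equation in the full subcritical regime. arXiv:2609.09096.

\bibitem[Wal86]{Walsh} J.~B.~Walsh. An introduction to stochastic partial differential equations. \emph{Lecture Notes in Math.} 1180, Springer, 1986.

\bibitem[Yan23]{Yang1} K.~Yang. Hairer--Quastel universality in non-stationarity via energy solution theory. \emph{Electron. J. Probab.} 28 (2023).

\bibitem[Yan25]{Yang2} K.~Yang. KPZ equation from a class of nonlinear SPDEs in infinite volume. arXiv:2507.10545.

\end{thebibliography}

\end{document}
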